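\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\BS{\mathbf S}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\Gs{\sigma}
\def\smin{\setminus}
\def\emp{\emptyset}
\def\bfix{\mathbf{Fix}(\Gs)}
\def\bconj{\mathbf{Perm}(\Gs)}
\def\oH{\overline H}
\def\hA{\widehat A}
\newcommand{\cmod}[1]{\overline{M}_{#1}}
\newcommand{\rmod}[1]{\overline{M}^{\Gs}_{#1}(\R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integral cohomology ring of moduli space of pointed real curves of genus zero}
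\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An involution $\Gs$ of a finite set $\BS$ determines a real form of the moduli space of stable $\BS$-pointed curves of genus zero. Ceyhan expressed the homology of its real part $\rmod{\BS}$ as the homology of a graph complex. We compute these groups, together with the integral cohomology ring, for every $\Gs$. All torsion has order two, and the numbers of free and finite cyclic summands are given by closed generating functions. We present the cohomology ring modulo torsion by generators and relations, identify the mod $2$ cohomology ring with a subquotient of Keel's ring, and obtain the integral ring as their fiber product.
\end{abstract}

\section{Introduction}

\subsection*{Real forms of the moduli space}
Let $\BS$ be a set of $n\ge3$ labels, and let $\Gs:s\mapsto\bar s$ be an involution of $\BS$ with $k$ fixed labels and $l$ conjugate pairs. Conjugating a curve and relabeling its points by $\Gs$ defines a real structure $c_\Gs$ on the moduli space $\cmod{\BS}$ of stable pointed curves of genus zero. Its real part
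\[
X=\rmod{\BS}
\]
is a closed manifold of dimension $n-3$ \cite{c1}. For $n\ge5$ the automorphism group of $\cmod{\BS}$ is the symmetric group \cite{bm}, so there are no other real structures.

The main theorem of \cite{c2} identifies $H_*(X;\Z)$ with the homology of a complex spanned by decorated trees. The homology of that complex is not evaluated there, and the complex carries no product.

\subsection*{Integral cohomology of $\rmod{\BS}$}
Let $A$ be Keel's cohomology ring of $\cmod{\BS}$, graded by complex codimension, and put $\hA=A^\Gs/(1+\Gs)A$. In Definition \ref{def_ring} we introduce a ring $\cR$ by generators of degrees one and two and by linear and quadratic relations. We prove the following.

\smallskip\noindent
{\bf Theorem.} {\it For every $\BS$ and every involution $\Gs$:
\begin{itemize}
\item[(a)] $H_d(X;\Z)\cong\Z^{p_d}\oplus(\Z/2)^{e_d}$, where $p_d$ and $e_d$ are given by the generating functions of Theorem \ref{thm_betti}.
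\item[(b)] The ring $H^*(X;\Z)/\mathrm{torsion}$ is isomorphic to $\cR$.
\item[(c)] The ring $H^*(X;\F_2)$ is isomorphic to $\hA$.
\item[(d)] The ring $H^*(X;\Z)$ is the fiber product of $\cR$ and $\ker\beta$ over $\ker\beta/\operatorname{im}\beta$, where $\beta$ is the derivation \eqref{eqn_beta} of $\hA$ and $\cR$ maps by \eqref{eqn_rho}.
\end{itemize}}

For instance, when $k\ge1$ the polynomials $P_{k,l}(t)=\sum p_dt^d$ satisfy
\[
\sum_{l\ge0}P_{k,l}(t)\frac{y^l}{l!}
=e^{(1+(k-1)t)u}\prod_{0\le j<(k-3)/2}\bigl(1+(k-3-2j)^2t\bigr),
\]
where $u=y+\frac23t^2y^3+\cdots$ solves \eqref{eqn_u} and does not depend on $k$.

\subsection*{Earlier computations versus the general case}
For $l=0$, the cohomology was determined by Etingof, Henriques, Kamnitzer and Rains \cite{ehkr} and by Rains \cite{r}. We use their results, including Rains's theorem on real subspace arrangements, and our test cycles in Section \ref{sec_fix} are modeled on the operadic cycles of \cite{ehkr}. Rains also formulates a conjecture on arrangements that are only invariant under conjugation. We treat the moduli spaces and make no claim about general arrangements. A motivic counterpart of Rains's calculation is given in \cite{lp}.

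For $k=0$, Chen, Georgieva and Zinger \cite{cgz} presented the cohomology ring with $2$ inverted and showed that the homology has only $2$-torsion. They name the integral cohomology, and the case of both real and conjugate points, as further cases to be treated. The theorem above settles both. For $k=0$ the generators and relations of $\cR$ are, up to signs, those of \cite{cgz}; what we add is their validity over $\Z$ modulo torsion, and the determination of the torsion.

Kharlamov and R\u asdeaconu \cite{kr} proved that $(\cmod{\BS},c_\Gs)$ is Kalinin effective and Galois maximal when $k\ge1$. This gives the isomorphism in (c) for $k\ge1$, so that part is new only for $k=0$. The monomial bases and the straightening relation that we use go back to \cite{dp,fy,li2}. Our proofs do not use the graph complex.

\subsection*{Plan of this paper}
Section \ref{sec_complex} recalls two blow-up constructions of $\cmod{\BS}$. In Section \ref{sec_classes} we construct classes on $X$ and define $\cR$. Section \ref{sec_mod2} computes the mod $2$ cohomology. In Section \ref{sec_reduced} we compute the cohomology of a reduced model of $X$, in which the non-real points may collide. Section \ref{sec_integral} passes from this model to $X$ and determines the integral ring. The generating functions are derived in Section \ref{sec_betti}.

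\subsection*{Notation/Convention}
As in \cite{c2}, $\bfix$ is the set of fixed labels and $\bconj$ is its complement. Coefficients are integral unless indicated, and $\oH^*$ denotes cohomology modulo torsion. For a complex variety $Y$ we put $A^d(Y)=H^{2d}(Y(\C))$. Two sets \emph{overlap} if they meet and neither contains the other. We write $L/I$ for the set obtained from $L$ by collapsing $I$ to one element.

\section{Moduli of pointed complex curves}\label{sec_complex}

This section collects the facts about $\cmod{\BS}$ that are needed later.

\subsection{Boundary divisors}
For $I\subset\BS$ with $2\le|I|\le n-2$, let $D_I=D_{\BS\smin I}$ be the divisor of curves with a node separating $I$ from its complement. It is isomorphic to $\cmod{I\cup\{*\}}\times\cmod{\BS/I}$. Let $D_{ab|cd}$ be the sum of the divisors separating $a,b$ from $c,d$. It is the pull-back of a point of $\cmod{\{a,b,c,d\}}$.

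\begin{thm}[Keel, \cite{ke}]
The cohomology of $\cmod{\BS}$ is torsion free and even. The ring $A=A(\cmod{\BS})$ is generated by the $D_I$, subject to $D_{ab|cd}=D_{ac|bd}$ and to $D_ID_J=0$ whenever $I,J$ overlap and $I\cup J\ne\BS$. In the latter case the two divisors are disjoint.
\end{thm}

We also use the standard formula for the cotangent class at $a$, valid for any distinct $a,b,c$:
\begin{equation}\label{eqn_psi}
\psi_a=\sum_{a\in I;\ b,c\notin I}D_I.
\end{equation}

\subsection{Rooted models}
Choose either one label $\infty$ or two labels $w,\bar w$, and call them the \emph{roots}. Let $L$ be the set of the remaining labels.
\begin{itemize}
\item With one root, put $T_L=\P(\C^L/\C(1,\dots,1))$. Its hyperplane class pulls back to $\psi_\infty$ on $\cmod{\BS}$.
\item With two roots, let $T_L$ be the Losev--Manin space \cite{lm} of chains of lines from $w$ to $\bar w$, on which the points of $L$ may coincide. It is the toric variety of the braid fan, with toric divisors $D_{w\cup J}$ for $\emp\ne J\subsetneq L$.
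\end{itemize}
For $I\subset L$ with $|I|\ge2$, let $\Delta_I\cong T_{L/I}$ be the locus where the points of $I$ coincide, and let $\cI_I$ be its ideal. With one root $\Delta_L$ is empty; we then set $D_L=0$ and never count $L$ as a face or as a member of a nested family. With two roots, $D_{w\cup J}$ restricts on $\Delta_I$ to $D_{w\cup J/I}$ if $J$ contains or misses $I$, and is disjoint from $\Delta_I$ otherwise. In both cases $A(T_L)\to A(T_{L/I})$ is onto.

Let $\cK$ be a simplicial complex with vertex set $L$. The diagonals indexed by its non-faces form a building set. Let $Y_\cK$ be the blow-up of $T_L$ along $\prod_{J\notin\cK}\cI_J$. By \cite[Theorems 1.2 and 1.3]{li1}, it is smooth, it carries a divisor $D_J$ for every non-face $J$, and it can be obtained by blowing up the diagonals one at a time, larger sets first. If $\cK$ has only vertices, then $Y_\cK=\cmod{\BS}$, and the divisors $D_J$ and the pull-backs of the $D_{w\cup J}$ are the boundary divisors of the same name \cite{ka,dp,ha}.

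\begin{lem}\label{lem_models}
Let $I$ be a maximal face of $\cK$ with $|I|\ge2$, and let $Z_I\subset Y_\cK$ be the strict transform of $\Delta_I$.

(a) $Y_{\cK\smin\{I\}}$ is the blow-up of $Y_\cK$ along $Z_I$, which is smooth of codimension $|I|-1$. The exceptional divisor is $D_I$, and every other $D_J$ pulls back to $D_J$.

(b) $Z_I\cong Y_{\cK/I}$, where $\cK/I$ consists of the subsets of $L/I$ whose preimage is in $\cK$. The divisor $D_J$ misses $Z_I$ if $J$ overlaps $I$, and restricts to $D_{J/I}$ otherwise.

(c) Let $I'$ be another such face. If $I\cap I'\neq\emp$, then $Z_I\cap Z_{I'}=\emp$. Otherwise the intersection is transversal and equals $Y_{\cK/I/I'}$.
\end{lem}

\begin{proof}
In the sequence of blow-ups, each center is contained in or transversal to the transform of each later diagonal. Hence, for a non-face $J$,
\begin{equation}\label{eqn_ideals}
\cI_J\cO_{Y_\cK}=\cO\Bigl(-\sum_{J'\supseteq J}D_{J'}\Bigr),\qquad
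\cI_I\cO_{Y_\cK}=\cI_{Z_I}\Bigl(-\sum_{J'\supsetneq I}D_{J'}\Bigr).
\end{equation}
This gives (a). The strict transform $Z_I$ is the blow-up of $T_{L/I}$ along the restrictions of the $\cI_J$. The restriction of $\cI_J$ is the ideal attached to the image of $J$ in $L/I$, and these images are the non-faces of $\cK/I$. Repeated factors do not change a blow-up, so $Z_I\cong Y_{\cK/I}$. If $J$ overlaps $I$, then $\cI_J$ and $\cI_{J\cup I}$ have the same restriction, so $D_J$ misses $Z_I$ by \eqref{eqn_ideals}. The other restrictions follow from \eqref{eqn_ideals} by descending induction on $J$. Finally, restrict the second formula for $I'$ to $Z_I$. It shows that $\cI_{Z_{I'}}$ restricts to the unit ideal if $I'$ meets $I$, and to the ideal of $Z_{I'}\subset Y_{\cK/I}$ otherwise.
\end{proof}

\subsection{A decomposition of Keel's ring}
A family of subsets of $L$ of size at least two is \emph{nested} if no two members overlap. The \emph{children} of a member $I$ are the maximal members properly contained in $I$, together with the elements of $I$ lying in none of them. Let $r_I$ be their number. A function $m:I\mapsto m_I\in\Z_{\ge0}$ is \emph{admissible} if its support is nested and $m_I\le r_I-2$ on the support. Put $D^m=\prod D_I^{m_I}$, and let $L/m$ be obtained by collapsing each maximal member of the support.

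For $b\in A(T_{L/m})$, define $bD^m$ by lifting $b$ to $A(T_L)$. The result does not depend on the lift, since $D^m$ is supported over $T_{L/m}$.

\begin{prop}[\cite{fy,li2}]\label{prop_dec}
$A=\bigoplus_m A(T_{L/m})\,D^m$, where $m$ runs over the admissible functions and each map $b\mapsto bD^m$ is injective.
\end{prop}

\begin{proof}
We prove the same for $A(Y_\cK)$, with $m$ supported on non-faces, by induction on $|L|$ and on the number of non-faces. Removing a maximal face $I$ adds the summands $A(Y_{\cK/I})D_I^i$, $1\le i\le|I|-2$, by Lemma \ref{lem_models} and the blow-up formula. The new admissible functions with $m_I=i$ correspond bijectively to the admissible functions for $\cK/I$.
\end{proof}

\subsection{Cells of the Losev--Manin space}\label{sec_cells}
Take two roots and fix a total order on $L$. The torus fixed points of $T_L$ correspond to enumerations $\pi=(\pi_1,\dots,\pi_p)$ of $L$. The chart at $\pi$ has coordinates $\zeta_i=z_{\pi_i}/z_{\pi_{i+1}}$, where $\zeta_i$ is an equation of $D_{w\cup\{\pi_1,\dots,\pi_i\}}$. Let $V_\pi$ be the intersection of these divisors over the descents $\pi_i>\pi_{i+1}$, and let $C_\pi$ be the part of $V_\pi$ lying in the chart.

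The lexicographic order is a shelling of the braid fan. By \cite[Section 5.2]{fu}, the affine spaces $C_\pi$ partition $T_L$, the union of every initial segment of them is open, and the classes $[V_\pi]$ form a basis of $A(T_L)$.

Suppose that $\Gs$ swaps the roots and acts freely on $L$. It maps $D_{w\cup J}$ to $D_{w\cup(L\smin\bar J)}$, and $\pi$ to $(\bar\pi_p,\dots,\bar\pi_1)$. Choose the order on $L$ so that $\Gs$ reverses it. Then descents are mapped to descents, so $\Gs$ and $c_\Gs$ permute the $C_\pi$ and the $V_\pi$. If $p=2r$, exactly $2^rr!$ enumerations are fixed.

\section{Cohomology classes of $\rmod{\BS}$}\label{sec_classes}

In this section, we construct integral classes on $X$ and establish relations among them. From now on the root is a fixed label $\infty$ if $k\ge1$, and the roots are a conjugate pair $w,\bar w$ if $k=0$. The involution $\Gs$ acts on $A$ by $D_I\mapsto D_{\bar I}$, and this action equals $(-1)^dc_\Gs^*$ on $A^d$.

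\subsection{The generators}
Call $I\subset\BS$ \emph{free} if $I\cap\bar I=\emp$, and a \emph{half} if in addition $I\cup\bar I=\BS$. Halves exist only for $k=0$. Let $\cF$ be the set of free sets of size at least two that are not halves. By Keel's theorem, a boundary divisor is either invariant, or disjoint from its conjugate, or equal to $D_I$ for a unique $I\in\cF$.

\subsubsection*{Conjugate nodes.}
For $I\in\cF$, let $\delta_I\in H^2(X)$ be the restriction of the class $D_I$. The divisors $D_I$ and $D_{\bar I}$ are transversal. Hence $X\cap D_I$ is a submanifold with a complex normal line bundle, and $\delta_I$ is its dual class. We put
\[
\theta_{ab}=\sum_{I\in\cF,\ a,b\in I}\delta_I .
\]

\subsubsection*{Solitary nodes.}
For a half $I$, the hypersurface $X\cap D_I$ consists of curves whose real part is one node. The smoothings $\zeta\bar\zeta=\tau$ of this node have real points for $\tau>0$ and none for $\tau<0$. Coorient the hypersurface by $\tau$, and let $\epsilon_I\in H^1(X)$ be its dual class.

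\subsubsection*{Angles.}
Let $a\in\bfix\smin\{\infty\}$ and $z\in\bconj$. The circle $\rmod{\{\infty,a,z,\bar z\}}$ has the coordinate $\arg(z-a)\in\R/\pi\Z$. Let $\alpha_{a,z}\in H^1(X)$ be the pull-back of the corresponding generator.

\subsubsection*{Real cross-ratios.}
Four fixed labels similarly give a class $\omega_{abcd}\in H^1(X)$, antisymmetric in its indices. Let $\Lambda_k$ be the quotient of the exterior algebra over $\Z$ on such symbols by the relations
\begin{gather*}
\omega_{abcd}+\omega_{bcde}+\omega_{cdea}+\omega_{deab}+\omega_{eabc}=0,\qquad \omega_{abcd}\,\omega_{abce}=0,\\
\omega_{abcd}\,\omega_{defa}+\omega_{cdef}\,\omega_{fabc}+\omega_{efab}\,\omega_{bcde}=0
\end{gather*}
for distinct indices. Thus $\Lambda_k=\Z$ for $k\le3$.

\begin{thm}[\cite{ehkr,r}]\label{thm_ehkr}
The ring $\Lambda_k$ is a free Abelian group with Poincar\'e polynomial
$P_k(t)=\prod_{0\le j<(k-3)/2}(1+(k-3-2j)^2t)$.
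If $l=0$, the torsion of $H^*(X)$ is killed by $2$, and $\oH^*(X)\cong\Lambda_k$.
\end{thm}

\subsection{The relations}

\begin{defn}\label{def_ring}
Let $\cR$ be the graded commutative $\Lambda_k$-algebra generated by the symbols $\delta_I$, $\alpha_{a,z}$ (present if $k\ge2$) and $\epsilon_I$ (present if $k=0$), subject to:
\begin{itemize}
\item[($\mathfrak R$-1)] $\delta_{\bar I}=-\delta_I$, and $\delta_I\delta_J=0$ if $I$ and $J$ overlap;
\item[($\mathfrak R$-2)] $\theta_{a\bar b}+\theta_{bc}=\theta_{ac}$ if $a,b,c$ lie in three different orbits and $b\ne\bar b$;
\item[($\mathfrak R$-3)] $\alpha_{a,\bar z}=-\alpha_{a,z}$; $\alpha_{a,z}\alpha_{b,z}=0$ for all $a,b$; and $\delta_I\alpha_{a,z}=\delta_I\alpha_{a,z'}$ for $z,z'\in I$;
\item[($\mathfrak R$-4)] $\epsilon_{\bar I}=\epsilon_I$; $\sum_{I\ni w}\epsilon_I=0$; $\epsilon_I\epsilon_J=0$ for all halves $I,J$; and $\epsilon_I\delta_J=0$ unless $J\subset I$ or $J\subset\bar I$.
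\end{itemize}
\end{defn}

For $k\ge1$, taking $a=\infty$ shows that ($\mathfrak R$-2) amounts to $\theta_{bc}=0$ for all distinct $b,c$.

\begin{lem}\label{lem_phi}
The classes above define a ring homomorphism $\Phi:\cR\to\oH^*(X)$.
\end{lem}

\begin{proof}
The relations of $\Lambda_k$ are pulled back from $\rmod{\bfix}$.

Since $c_\Gs$ is the identity on $X$, the classes $D_I$ and $-D_{\bar I}$ have the same restriction. With Keel's theorem this gives ($\mathfrak R$-1). It also shows that an invariant divisor restricts to a torsion class. A divisor disjoint from its conjugate misses $X$. Therefore \eqref{eqn_psi} restricts in $\oH^2(X)$ to
\[
\psi_a|_X=\sum_{I\ni a}\delta_I-\theta_{ab}-\theta_{ac}+\theta_{bc}.
\]
Compare this with the same formula for $a,b,\bar b$. As $\theta_{b\bar b}=0$, we obtain ($\mathfrak R$-2).

The first relation in ($\mathfrak R$-3) is clear. The product $\alpha_{a,z}\alpha_{b,z}$ comes from a circle if $a=b$. Otherwise it comes from $\rmod{\{\infty,a,b,z,\bar z\}}$, a sphere with three points blown up, whose $H^2$ is $\Z/2$. For $z,z'\in I$, the maps defining $\alpha_{a,z}$ and $\alpha_{a,z'}$ agree on $X\cap D_I$, which gives the third relation.

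The hypersurfaces $X\cap D_I$, for halves $I\ni w$, are disjoint and have trivial normal bundles. Together they form the cooriented boundary of the set of curves without real points. The last relation in ($\mathfrak R$-4) again expresses the disjointness of two divisors.
\end{proof}

\section{Mod $2$ cohomology of $\rmod{\BS}$}\label{sec_mod2}

In this section, we identify $H^*(X;\F_2)$ with $\hA=A^\Gs/(1+\Gs)A$.

A lattice with an involution is a direct sum of trivial, sign and regular representations. It has a basis permuted by $\Gs$ if and only if its group cohomology $H^1$ vanishes. We then call it a \emph{permutation lattice}. This property passes to direct summands. The fixed basis elements form a basis of the invariants modulo the image of $1+\Gs$, and their number is the trace of $\Gs$.

\begin{prop}\label{prop_perm}
Every $A^d$ is a permutation lattice. The ring $\hA$ is generated by the invariant boundary divisors and the products $D_ID_{\bar I}$, $I\in\cF$.
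\end{prop}

\begin{proof}
A nonzero monomial in boundary divisors whose exponents are $\Gs$-invariant is a product of the stated generators. So it suffices to show that such monomials span $\hA$.

Let $k\ge1$. By Proposition \ref{prop_dec}, the classes $\psi_\infty^jD^m$ with $0\le j\le|L/m|-2$ form a basis, and $\Gs$ permutes them. The set $L$ contains an invariant subset $\{b,c\}$ of size two. Formula \eqref{eqn_psi} for this subset expresses $\psi_\infty$ in $\hA$ as a sum of invariant divisors. This settles the case.

Let $k=0$. The involution permutes the summands of Proposition \ref{prop_dec}. Those with non-invariant $m$ add up to regular representations. Let $m$ be invariant. If $\Gs$ acts freely on $L/m$, the monomials $[V_\pi]D^m$ of Section \ref{sec_cells} form a permuted basis of the summand.

Otherwise the support of $m$ has an invariant maximal member $I$. By Proposition \ref{prop_dec}, $A(T_{L/m})$ is an equivariant summand of Keel's ring for the labels $\{w,\bar w\}\cup L/m$. One of these labels is fixed, so $A(T_{L/m})$ is a permutation lattice by the first case. Let $b\in A(T_{L/m})$ be invariant. Then $bD^m$ is the push-forward of the restriction of $b\,(D^m/D_I)$ to
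\[
D_I=\cmod{I\cup\{*\}}\times\cmod{\BS/I}.
\]
This restriction does not depend on the lift of $b$, so it is invariant. Both factors have a fixed label. By the first case, the restriction is a combination of invariant monomials in the boundary divisors of the factors, modulo the image of $1+\Gs$. These monomials push forward to invariant monomials in $A$.
\end{proof}

We use two classical facts. Taking real parts of cycles defined over $\R$ gives a ring homomorphism $Z\mapsto[Z(\R)]$ from the Chow ring of the real variety to $H^*(X;\F_2)$, which preserves degrees of zero-cycles modulo $2$ \cite{bh}. The Borel--Swan inequality \cite{dik} bounds $\dim H^*(X;\F_2)$ by the dimension of $\ker(1+c_\Gs^*)/\operatorname{im}(1+c_\Gs^*)$ on $H^*(\cmod{\BS};\F_2)$.

\begin{thm}\label{thm_mod2}
There is an isomorphism of graded rings $\hA\to H^*(X;\F_2)$ which sends the class of each cycle $Z$ defined over $\R$ to $[Z(\R)]$. Under it, the Bockstein operator is the derivation $\beta$ with
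\begin{equation}\label{eqn_beta}
\beta(D)=D^2\quad(D\text{ an invariant boundary divisor}),\qquad \beta(D_ID_{\bar I})=0.
\end{equation}
\end{thm}

\begin{proof}
The intersection form modulo $2$ is nondegenerate on $\hA$. Indeed, let an invariant class $a$ pair evenly with all invariant classes. The functional $\langle a,\cdot\rangle$ is invariant, and it is even on the fixed elements of a permuted basis. So it equals $\phi+\phi\Gs$ for an integral functional $\phi$. By Poincar\'e duality, $a\in(1+\Gs)A$.

By Proposition \ref{prop_perm}, there are cycles $Z_1,\dots,Z_N$ defined over $\R$ that give a basis of $\hA$. The classes $[Z_i(\R)]$ have the same nondegenerate intersection matrix modulo $2$, so they are independent. Since $A$ is a permutation lattice, the Borel--Swan bound equals $N$. Hence they form a basis of $H^*(X;\F_2)$.

For any cycle $Z$ defined over $\R$, the coordinates of $Z$ in $\hA$ and of $[Z(\R)]$ in $H^*(X;\F_2)$ are determined by the same intersection numbers with the $Z_i$. So $Z_i\mapsto[Z_i(\R)]$ has the stated property, and is therefore multiplicative. The Bockstein operator squares classes of degree one. It kills $D_ID_{\bar I}$, which is the reduction of $\delta_I$.
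\end{proof}

\section{Cohomology of the reduced model}\label{sec_reduced}

Let $\cK_0$ be the complex whose faces are the vertices and the subsets of $L\cap\bconj$. In this section, we compute the cohomology of the real part $B_L$ of $Y_{\cK_0}$.

\subsection{The case $\bfix\ne\emp$}\label{sec_fix}

The forgetful maps that define $\omega_{abcd}$ and $\alpha_{a,z}$ factor through $B_L$. Indeed, the sets $\{a,z,\bar z\}$ and the subsets of $L\cap\bfix$ of size at least two are non-faces, so their ideals are invertible on $Y_{\cK_0}$. Choose a representative $z$ of each conjugate pair. For a map $\phi$ from the representatives to $\bfix$, put $\alpha_\phi=\prod_{\phi(z)\ne\infty}\alpha_{\phi(z),z}$.

We recall Rains's theorem. Let $\cG$ be a building set of subspaces of the dual of a real vector space. Let $\Pi$ be the poset of direct sums of even-dimensional members of $\cG$, and let $(0,U)$ denote an open interval in $\Pi$.

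\begin{thm}[Rains, {\cite[Theorem 3.7]{r}}]\label{thm_rains}
The real projective De Concini--Procesi model $\overline Y_\cG(\R)$ satisfies
\[
2H_j(\overline Y_\cG(\R))\cong\bigoplus_{U\in\Pi}\widetilde H^{\dim U-j-2}\bigl((0,U)\bigr).
\]
Here $\widetilde H^{-1}(\emp)=\Z$, and $U=0$ contributes $\Z$ for $j=0$.
\end{thm}

\begin{prop}\label{prop_fix}
Let $k\ge1$. The torsion of $H^*(B_L)$ is killed by $2$, and $\oH^*(B_L)$ is a free $\Lambda_k$-module with basis $\{\alpha_\phi\}$. Its Poincar\'e polynomial is $P_k(t)(1+(k-1)t)^l$.
\end{prop}

\begin{proof}
For $k=1$ we have $B_L=\R\P^{2l-2}$, and for $l=0$ this is Theorem \ref{thm_ehkr}. Assume $k\ge2$ and $l\ge1$.

\subsubsection*{Step 1.}
Let $\cG$ be the family of invariant subsets of $L$ that have size at least two and contain a fixed label. Each $J\in\cG$ defines a real space of linear forms of dimension $|J|-1$, namely the equations of $\Delta_J$. The family is closed under unions of intersecting members, so these spaces form a building set. Its model $\overline Y_\cG$ is the blow-up of $T_L$ along $\prod_{J\in\cG}\cI_J$.

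A non-invariant non-face $J$ of $\cK_0$ contains a fixed label. Hence $\cI_J+\cI_{\bar J}=\cI_{J\cup\bar J}$, and this ideal is invertible on $\overline Y_\cG$. In the local ring of any point, one of the two summands then equals the sum. At a real point both do, by conjugation. So blowing up $\cI_J$ changes nothing near the real part, and $B_L=\overline Y_\cG(\R)$.

\subsubsection*{Step 2.}
The poset $\Pi$ consists of the partitions of $L$ whose blocks are singletons or members of $\cG$ of odd size. Fix a pair $z,\bar z$. For $U\in\Pi$, let $U'$ be obtained by making $z$ and $\bar z$ singletons. Suppose $U\ne U'$, and let the block of $z$ in $U$ contain $p$ fixed labels. We claim that the contribution of $U$ to Theorem \ref{thm_rains} is $p$ copies of that of $U'$, shifted up by one degree.

If $U'=0$, then $U$ is an atom, $p=1$, and the claim holds. Otherwise $(0,U)$ contains the $p$ atoms $E_a=\{a,z,\bar z\}$. The rest of $(0,U)$ is contractible, because the order-preserving map $W\mapsto W'\le W$ retracts it onto $(0,U']$. The same map identifies $(E_a,U)$ with $(0,U')$. So $(0,U)$ is homotopy equivalent to a wedge of $p$ suspensions of $(0,U')$. (This is a complementation argument in the manner of \cite{bw}.) As $\dim U=\dim U'+2$, the claim follows.

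For a given $U'$, the numbers $p$ add up to $k-1$ over all $U\neq U'$ lying over it. Thus adding a pair to $L$ tensors the right side of Theorem \ref{thm_rains} with a free group with Poincar\'e polynomial $1+(k-1)t$. Without pairs, that side is free with Poincar\'e polynomial $P_k$, by Theorem \ref{thm_ehkr} for $k\ge3$ and trivially for $k=2$. Therefore $2H_*(B_L)$ is free, with Poincar\'e polynomial $P_k(t)(1+(k-1)t)^l$. In particular the torsion is killed by $2$.

\subsubsection*{Step 3.}
Fix $\phi$. Take a curve in $\rmod{\bfix}$. At the point labeled $a$, attach a chain of real components, one for each $z\in\phi^{-1}(a)$, and move the label $a$ to the end of the chain. The component of $z$ carries $z,\bar z$ and two real special points, so its modulus varies in a circle. For $k=2$, join the two chains directly and read $\rmod{\bfix}$ as a point. Freeze the moduli on the chain of $\infty$. We obtain a map
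\[
g_\phi:\rmod{\bfix}\times\prod_{\phi(z)\neq\infty}S^1\longrightarrow X\longrightarrow B_L .
\]
The classes $\omega$ pull back to themselves. If $\phi(z)=a$, then $\alpha_{a,z}$ pulls back to a generator of the circle of $z$. Otherwise it pulls back to zero, since the map defining it is constant. So for $\lambda\in\Lambda_k$, the K\"unneth component of $g_\phi^*(\lambda\alpha_{\phi'})$ along the top class of the torus is $\pm\lambda$ if $\phi'=\phi$, and zero otherwise. Thus $\bigoplus_\phi\Lambda_k\alpha_\phi\to\oH^*(B_L)$ is split injective. By Step 2 the two groups have the same rank.
\end{proof}

\subsection{The case $\bfix=\emp$}

Here $B_L$ is the real part of the Losev--Manin space, and $|L|=2r$ with $r=l-1$. For a nonempty free set $J\subset L$, put
\[
g_J=\delta_{w\cup J}\quad\text{if }|J|<r,\qquad g_J=\epsilon_{w\cup J}\quad\text{if }|J|=r.
\]
These classes are defined on $B_L$ by the toric divisors, exactly as in Section \ref{sec_classes}, and they pull back to the classes of the same name on $X$.

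\begin{prop}\label{prop_nofix}
Let $k=0$. Then $H^*(B_L)$ is free of rank $2^rr!$. It has a basis of monomials in the $g_J$, with one monomial of degree $\operatorname{codim}V_\pi$ for each fixed enumeration $\pi$.
\end{prop}

\begin{proof}
A cell $C_\pi$ that is not fixed has no real points. If $\pi$ is fixed, the real structure on its chart is $\zeta_i\mapsto\bar\zeta_{2r-i}$, so $C_\pi\cap B_L$ is a Euclidean space. Its closure $V_\pi\cap B_L$ is the transversal intersection of the cooriented submanifolds $D_{w\cup J}\cap B_L$, where $J=\{\pi_1,\dots,\pi_i\}$ and $i\le r$ is a descent. The dual class of this closure is the product of the corresponding $g_J$.

Let $U_j\subset B_L$ be the open set formed by the real points of the first $j$ cells. Then $H^*(U_j,U_{j-1})$ is zero, or is generated by the Thom class of the $j$-th cell. That Thom class extends to $H^*(B_L,U_{j-1})$ as the class of the closure. Hence the exact sequences of the triples $(B_L,U_j,U_{j-1})$ split, and the result follows by descending induction on $j$.
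\end{proof}

\section{Integral cohomology ring of $\rmod{\BS}$}\label{sec_integral}

In this section, we pass from $B_L$ to $X$ and prove parts (b) and (d) of the theorem.

\subsection{Two kinds of blow-ups}

\begin{lem}\label{lem_blow}
Let $f:\widetilde M\to M$ be a blow-up of a closed manifold along a closed submanifold $Z$, with exceptional set $E$.

(a) Suppose that $f$ is locally $\mathrm{Bl}_0\C^c\times\R^d\to\C^c\times\R^d$, and that $E$ is the projectivization of a complex bundle over $Z$. Let $\delta\in H^2(\widetilde M)$ restrict to the tautological class of $E$. Then
\[
H^*(\widetilde M)\cong f^*H^*(M)\oplus\bigoplus_{i=1}^{c-1}H^{*-2i}(Z),
\]
with $f^*$ injective. For $i\ge1$, the class $\delta^if^*b$ projects to $b|_Z$ in the $i$-th summand and to zero in the other copies of $H^*(Z)$.

(b) If $f$ is the real blow-up and the codimension $c$ is odd, then $f^*$ is split injective and its cokernel is killed by $2$.
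\end{lem}

\begin{proof}
In the standard charts the Jacobian of $f$ is $|\zeta|^{2c-2}$ in (a) and $\zeta^{c-1}$ in (b). It does not change sign. So $f$ identifies the orientation sheaves and has degree one, and Poincar\'e duality provides a left inverse to $f^*$. As $H^*(M,Z)\cong H^*(\widetilde M,E)$, restriction to $E$ then identifies the cokernel of $f^*$ with that of $H^*(Z)\to H^*(E)$. Part (a) now follows from the Leray--Hirsch theorem.

In (b), the latter cokernel embeds in the cohomology of the cone $C$ of the cochain map $C^*(Z)\to C^*(E)$. The fiber $\R\P^{c-1}$ is $\Z[1/2]$-acyclic, so $H^*(C)$ is a finite $2$-group. Moreover,
\[
H^*(C;\F_2)=\bigoplus_{i=1}^{c-1}\xi^iH^*(Z;\F_2),\qquad
\beta(\xi^ib)=i\,\xi^{i+1}b+\xi^i\beta b,
\]
where $\xi$ is the tautological class of degree one. For each odd $i$, the summands $i$ and $i+1$ form an acyclic subcomplex. So the Bockstein homology of $C$ vanishes, and $H^*(C)$ is killed by $2$.
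\end{proof}

Call an admissible function $m$ \emph{free} if it is $\Gs$-invariant and supported on free sets. Put $\delta^m=\prod\delta_I^{m_I}$, with one $I$ taken from each pair $\{I,\bar I\}$. The set $L/m$ has the same fixed labels as $L$.

By \emph{root generators} we mean the $\omega$'s and $\alpha$'s if $k\ge1$, and the $g_J$ if $k=0$. A root generator for $L/m$ lifts to one for $L$: choose a preimage of the label $z$, or take the full preimage of $J$. On the locus where the points in each block of $L/m$ coincide, the lift restricts to the original generator. In this way we lift the bases of Propositions \ref{prop_fix} and \ref{prop_nofix}.

\begin{prop}\label{prop_basis}
The torsion of $H^*(X)$ is killed by $2$. The group $\oH^*(X)$ has the basis $b\,\delta^m$, where $m$ is a free admissible function and $b$ runs over the lifted basis of $\oH^*(B_{L/m})$.
\end{prop}

\begin{proof}
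We prove the same statement for the real part $X_\cK$ of $Y_\cK$, where $\cK\subset\cK_0$ is any invariant subcomplex with vertex set $L$, and $m$ is supported on non-faces. Here $\delta_I$ again denotes the restriction of $D_I$. We use induction on $|L|$ and on the number of faces removed from $\cK_0$. Every free subset of $L$ is a face of $\cK_0$, so the case $\cK=\cK_0$ is Section \ref{sec_reduced}.

Remove from $\cK$ an orbit $\{I,\bar I\}$ of maximal faces with $|I|\ge2$. Then $I\subset\bconj$, and there are three cases.

1. Let $I\ne\bar I$ and $I\cap\bar I\neq\emp$. By Lemma \ref{lem_models}(c), $Z_I$ is disjoint from its conjugate. The centers have no real points, and $X_\cK$ does not change.

2. Let $I=\bar I$. Then $|I|$ is even, so $X_\cK$ undergoes a real blow-up of odd codimension $|I|-1$. By Lemma \ref{lem_blow}(b), this only adds a summand killed by $2$.

In these two cases, no new free admissible function appears.

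3. Let $I$ be free, and put $c=|I|-1$. The centers are transversal, and the real part of their intersection is $Z=X_{\cK/I/\bar I}$. Near a point of $Z$, choose holomorphic coordinates $(\zeta,\zeta',\zeta'')$ such that $Z_I=\{\zeta=0\}$ and the real structure is $(\zeta,\zeta',\zeta'')\mapsto(\bar\zeta',\bar\zeta,\bar\zeta'')$. Blowing up both centers replaces the real part $\C^c\times\R^d$ by $\mathrm{Bl}_0\C^c\times\R^d$. So Lemma \ref{lem_blow}(a) applies, with the normal bundle of $Z_I$ and with $\delta=\delta_I$.

By induction, the statement holds for $Z$. By Lemma \ref{lem_models}(b), each basis monomial of $Z$ is the restriction of its lift to $X_\cK$. The new basis elements are these lifts multiplied by $\delta_I^i$, $1\le i\le|I|-2$. They correspond exactly to the new free admissible functions, which are those with $m_I=m_{\bar I}=i$.
\end{proof}

\subsection{The ring modulo torsion}

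\begin{thm}\label{thm_free}
The homomorphism $\Phi:\cR\to\oH^*(X)$ is an isomorphism.
\end{thm}

\begin{proof}
It is onto by Proposition \ref{prop_basis}. It remains to span the group $\cR$ by $\sum_m\operatorname{rk}\oH^*(B_{L/m})$ elements, with $m$ free and admissible. Let $\cB\subset\cR$ be the subring generated by the root generators. Then $\cR$ is generated over $\cB$ by the $\delta_I$ with $I\subset L$.

\subsubsection*{Step 1.}
Let $i,j\in L\cap\bconj$ lie in different orbits. We claim that
\[
\eta_{ij}:=\sum_{i,j\in J\subset L}\delta_J\in\cB .
\]
For $k\ge1$ we have $\eta_{ij}=\theta_{ij}=0$. For $k=0$, the difference $\theta_{ij}-\eta_{ij}$ involves only sets containing a root. So does $\theta_{ij}=\theta_{iw}+\theta_{\bar wj}$, by ($\mathfrak R$-2). Every $\delta_J$ with a root in $J$ is a root generator up to sign.

\subsubsection*{Step 2.}
We show that $\cR=\sum_m\cB\,\delta^m$ over the free admissible $m$. By ($\mathfrak R$-1), a nonzero monomial in the $\delta_I$, $I\subset L$, is $\pm\delta^m$ for an invariant $m$ whose support is a nested family of free sets. Suppose that $m_I\ge r_I-1$ for some $I$ in the support. Put $r=r_I$, and pick labels $c_1,\dots,c_r$, one from each child of $I$. Then
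\begin{equation}\label{eqn_straight}
\prod_C\delta_C\cdot\prod_{i=2}^r\Bigl(\sum_{I\subseteq J\subset L}\delta_J-\eta_{c_1c_i}\Bigr)=0,
\end{equation}
where $C$ runs over the children of $I$ of size at least two.

Indeed, the $i$-th bracket is minus the sum of the $\delta_J$ with $c_1,c_i\in J\subset L$ and $I\not\subset J$. In a nonzero term of the product, these sets $J$ form a chain, because they all contain $c_1$. The largest one meets every child of $I$ and overlaps none. So it contains $I$, which is a contradiction.

By \eqref{eqn_straight} and Step 1, we can rewrite $\delta^m$ as a sum of terms in which at least one factor $\delta_I$ is replaced by an element of $\cB$ or by some $\delta_J$ with $J\supsetneq I$. This decreases $\sum_Jm_J(|L|-|J|)$, so the process ends with admissible functions.

\subsubsection*{Step 3.}
We show that $\cB\,\delta^m$ is spanned by $\operatorname{rk}\oH^*(B_{L/m})$ elements.

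Let $k\ge1$. By ($\mathfrak R$-3), the product $\alpha_{a,z}\delta^m$ depends only on $a$ and on the image of $z$ in $L/m$. Two factors $\alpha$ attached to the same conjugate pair of $L/m$ multiply $\delta^m$ to zero. So $\cB\,\delta^m$ is spanned over $\Lambda_k$ by the lifted $\alpha_\phi\delta^m$, as required.

Let $k=0$, and let $L/m$ consist of $r$ pairs. Work in $\cB'=\cB/\mathrm{Ann}(\delta^m)$. By ($\mathfrak R$-1) and ($\mathfrak R$-4), $g_J$ vanishes in $\cB'$ unless $J$ is a union of blocks of $L/m$. Thus $\cB'$ is generated by the $g_J$ with $J$ a nonempty free subset of $L/m$, and $g_Jg_{J'}=0$ if $J$ and $J'$ are incomparable. Let $\Sigma$ be the complex of chains of such subsets. It is the barycentric subdivision of the boundary of a cross-polytope, so it is shellable and has $2^rr!$ facets.

For each facet $F$, every $g_J$ with $J\in F$ is a linear combination of the $g_{J'}$ with $J'\notin F$. To see this, write $F=\{J_1\subset\dots\subset J_r\}$ with $J_s=\{j_1,\dots,j_s\}$. For $g_{J_r}$, use the relation $\sum\epsilon_I=0$. For $s<r$, note that ($\mathfrak R$-2) gives
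\[
\theta_{wj}=\theta_{w\bar i}+\theta_{ij},\qquad
\theta_{w\bar j}=\theta_{wi}-\theta_{ij}
\]
for $i,j\in L$ in different orbits. Hence $\theta_{wj}+\theta_{w\bar j}=\theta_{wi}+\theta_{w\bar i}$. Take $j$ in the block $j_s$ and $i$ in the block $j_{s+1}$. In this relation $g_{J_s}$ has coefficient $\pm1$, and the other vertices of $F$ have coefficient zero.

We finish by the usual shelling argument (compare \cite[Chapter III.2]{st}). Let $F_1,\dots,F_N$ be a shelling of $\Sigma$. Let $G_i\subset F_i$ be the minimal face not contained in an earlier facet, and let $\gamma_i=\prod_{J\in G_i}g_J$. We show by descending induction that $\gamma_i,\dots,\gamma_N$ span an ideal. If $J\notin F_i$, then either $g_J\gamma_i=0$ or $G_i\cup\{J\}$ is a face. Such a face first occurs in some $F_j$ with $j>i$, and then $g_J\gamma_i$ is a multiple of $\gamma_j$. The case $J\in F_i$ reduces to this one by the linear relations. As $\gamma_1=1$, the $2^rr!$ monomials $\gamma_i$ span $\cB'$. This is the rank in Proposition \ref{prop_nofix}.
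\end{proof}

\subsection{The integral ring}

Reduction modulo $2$ maps $H^*(X)$ into $\ker\beta\subset\hA$. By Proposition \ref{prop_basis}, it maps the torsion subgroup into $\operatorname{im}\beta$. So it induces a ring homomorphism $\rho:\cR\to\ker\beta/\operatorname{im}\beta$. By Theorem \ref{thm_mod2}, its values on the generators are
\begin{equation}\label{eqn_rho}
\delta_I\mapsto D_ID_{\bar I},\qquad \epsilon_I\mapsto D_I,\qquad
\alpha_{a,z}\mapsto D_{\infty a|z\bar z},\qquad \omega_{abcd}\mapsto D_{ab|cd}.
\end{equation}

\begin{thm}\label{thm_integral}
For every $\Gs$, there is an isomorphism of graded rings
\[
H^*(\rmod{\BS};\Z)\cong\bigl\{(a,b)\in\cR\times\hA\ \big|\ \beta b=0,\ \ \rho(a)=b\bmod\operatorname{im}\beta\bigr\}.
\]
\end{thm}

\begin{proof}
Send a class to its image modulo torsion and its reduction modulo $2$. Since the torsion is killed by $2$, it equals the image of the integral Bockstein operator and meets $2H^*(X)$ trivially. So reduction maps it isomorphically onto $\operatorname{im}\beta$. Both sides are therefore extensions of $\cR$ by $\operatorname{im}\beta$, and our map is an isomorphism on the subgroup and on the quotient.
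\end{proof}

\section{Homology groups of $\rmod{\BS}$}\label{sec_betti}

In this section, we count the cyclic summands of $H_*(X;\Z)$. Let $P_{k,l}(t)$ and $Q_{k,l}(t)$ be the Poincar\'e polynomials of $X$ over $\mathbb Q$ and $\F_2$. Set both equal to $1$ for $(k,l)=(1,0),(2,0),(0,1)$. Let $u=u(y)$ and $v=v(x,y)$ be the power series without constant term defined by
\begin{align}
t^4e^{2u}-e^{2t^2u}&=t^4-1+2t^2(t^2-1)\,y,\label{eqn_u}\\
t^2e^{u+v}-e^{t^2u+tv}&=t^2-1+t(t-1)\,x.\label{eqn_v}
\end{align}
The first is a rescaling of the Getzler--Manin equation for the complex moduli spaces \cite{ge,ma}. Put
\[
\Psi(u,v)=\frac{(t-1)\bigl(t+e^{(t^2-1)u+(t+1)v}\bigr)}{t^2-e^{2(t^2-1)u}},
\qquad\text{so that}\qquad
\Psi(u,0)=\frac{t-1}{t-e^{(t^2-1)u}}.
\]

\begin{thm}\label{thm_betti}
We have $H_d(\rmod{\BS};\Z)\cong\Z^{p_d}\oplus(\Z/2)^{e_d}$, where
\[
\sum_dp_dt^d=P_{k,l}(t),\qquad \sum_de_dt^d=\frac{Q_{k,l}(t)-P_{k,l}(t)}{1+t}.
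\]
(a) For $\bfix\ne\emp$,
\[
\sum_{l\ge0}P_{k,l}\frac{y^l}{l!}=P_k(t)\,e^{(1+(k-1)t)u},\qquad
\sum_{k\ge1,\ l\ge0}Q_{k,l}\frac{x^{k-1}y^l}{(k-1)!\,l!}=e^{u+v}.
\]
(b) For $\bfix=\emp$,
\[
\sum_{l\ge1}P_{0,l}\frac{y^{l-1}}{(l-1)!}=\Psi(u,0),\qquad
\sum_{l\ge1}Q_{0,l}\frac{y^{l-1}}{(l-1)!}=\Psi\bigl(u,v(0,y)\bigr).
\]
\end{thm}

\begin{proof}
The first assertion follows from Proposition \ref{prop_basis} and the universal coefficient theorem. By Section \ref{sec_mod2}, $Q_{k,l}$ is the graded trace of $\Gs$ on $A$, to which only the invariant $m$ in Proposition \ref{prop_dec} contribute.

View an invariant admissible function as a forest of weight $t^{\sum m_I}$. The exponent is the degree of $D^m$, and also of $\delta^m$ when $m$ is free. Let $x$ mark the fixed labels of $L$ and $y$ the conjugate pairs. Let $u$ be the exponential generating function of conjugate pairs of trees, and $v$ that of invariant trees. There are $2^{r-1}$ ways to distribute $r$ conjugate pairs of children between $I$ and $\bar I$. Therefore
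\[
u=y+\sum_{r\ge3}2^{r-1}(t^2+t^4+\dots+t^{2r-4})\frac{u^r}{r!},\qquad
v=x+\sum_{p+2r\ge3}(t+\dots+t^{p+2r-2})\frac{v^pu^r}{p!\,r!}.
\]
Summing the geometric progressions gives \eqref{eqn_u} and \eqref{eqn_v}.

(a) By Propositions \ref{prop_fix} and \ref{prop_basis}, the first series is $\sum_rP_k(t)(1+(k-1)t)^ru^r/r!$. If $L/m$ has $p$ fixed elements and $r$ pairs, the trace on $A(T_{L/m})$ is $1+t+\dots+t^{p+2r-2}$. So the stable terms of the second series add up to
\[
(e^{u+v}-1-v)+(v-x)=e^{u+v}-1-x.
\]

(b) We compute the graded trace of $\Gs$ on the Losev--Manin space of a set with $p$ fixed elements and $r$ pairs. By additivity of the equivariant Hodge--Deligne polynomial, it is the sum over the invariant torus orbits of $\det(t-\Gs)$, taken on the character lattice of the orbit. Since $\Gs$ swaps the roots, it acts on these lattices by minus the permutation action.

The invariant orbits are indexed by ordered partitions $(J_1,\dots,J_s,J_0,\bar J_s,\dots,\bar J_1)$, where $J_0$ is invariant and may be empty. A pair $J_i,\bar J_i$ contributes $(t^2-1)^{|J_i|-1}$. A nonempty $J_0$ with $r_0$ pairs contributes $(t+1)^{p-1}(t^2-1)^{r_0}$. Summing the traces with the weights $v^pu^r/(p!\,r!)$ gives
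\[
\Bigl(1+\frac{e^{(t^2-1)u+(t+1)v}-1}{t+1}\Bigr)
\Bigl(1-\frac{e^{2(t^2-1)u}-1}{t^2-1}\Bigr)^{-1}=\Psi(u,v).
\]
This proves the formula for $Q_{0,l}$. For $p=0$ the trace counts the fixed $V_\pi$, so by Proposition \ref{prop_nofix} it is the Poincar\'e polynomial of $B_{L/m}$. Proposition \ref{prop_basis} now gives the formula for $P_{0,l}$.
\end{proof}

\begin{ex}
Writing $\Z_2$ for $\Z/2$, Theorem \ref{thm_betti} gives the following groups.
\[
\begin{array}{c|cccccc}
(k,l)&H_0&H_1&H_2&H_3&H_4&H_5\\ \hline
(4,1)&\Z&\Z^4\oplus\Z_2^4&\Z^3\oplus\Z_2&0&&\\
(2,2)&\Z&\Z^2\oplus\Z_2^2&\Z\oplus\Z_2&0&&\\
(0,3)&\Z&\Z^3\oplus\Z_2&\Z^3&\Z&&\\
(1,3)&\Z&\Z_2^4&\Z^4\oplus\Z_2^3&\Z_2&0&\\
(0,4)&\Z&\Z^7\oplus\Z_2^4&\Z^{20}\oplus\Z_2^3&\Z^{20}\oplus\Z_2^4&\Z^7&\Z
\end{array}
\]
The ranks for $k=0$ agree with those tabulated in \cite{cgz}, and so does the single torsion class for $(k,l)=(0,3)$.
\end{ex}

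\end{document}
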